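\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\VV}{\mathbb V}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}

\begin{document}

\title[Orthogonal complex structures on conformally flat manifolds]{Orthogonal complex structures on compact conformally flat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify compact locally conformally flat Hermitian manifolds of complex dimension $n\geq3$. Up to a finite cover and a conformal change, they are flat complex tori, affine BSV tori, or isosceles Hopf manifolds. This extends the theorem of Wang, Yau, and Zheng for flat metrics. We also improve their bound on the twistor rank to $r\leq\frac23n-1$, and show that every rank $r\leq\frac35(n-1)$ occurs.
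\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of results}\label{intro}

Whether a complex structure is orthogonal for a Riemannian metric depends only on the conformal class of the metric. The local theory of orthogonal complex structures is therefore the same on flat manifolds as on {\em locally conformally flat} ones, that is, those whose Weyl tensor vanishes. Globally the second class is far larger. It contains hyperbolic manifolds and their products with round spheres, and it is closed under connected sums. In this article we determine which of its compact members are Hermitian. All manifolds are assumed connected.

Pontecorvo \cite{Pontecorvo} answered this question for complex surfaces in 1992; see also \cite{SV}. In complex dimension $n\geq3$, several special cases are known. Vaisman \cite{Vaisman} treated the locally conformally K\"ahler case. LeBrun \cite{LeBrun} excluded the round $S^6$, and Gauduchon \cite{Gauduchon} excluded conformal classes of negative scalar curvature. Borisov, Salamon, and Viaclovsky \cite{BSV} found non-K\"ahler examples on flat tori, and remarked that their results lead to a partial classification in dimension three.

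The flat case was settled by Khan, Yang, and Zheng \cite{KYZ} for $n=3$, and recently by Wang, Yau, and Zheng \cite{WYZ} for all $n$. The non-K\"ahler models are the {\em affine BSV tori}, recalled in Section~\ref{sec:rank}. Each of them fibers over an abelian variety, whose dimension $r$ is called the {\em twistor rank}. By \cite[Theorem 1]{WYZ}, a compact Hermitian manifold with flat Levi-Civita connection is finitely covered by a flat complex torus or by an affine BSV torus with
\begin{equation}\label{eq:old}
0<r<n,\qquad 2r\leq(n-r)(n-r-1).
\end{equation}

Our main result weakens the hypothesis of this theorem and strengthens its rank bound. One further model is needed. An {\em isosceles Hopf manifold} is the quotient of $\C^n\setminus\{0\}$ by the group generated by $z\mapsto\lambda Az$, where $0<\lambda<1$ and $A\in U(n)$, equipped with the metric $|dz|^2/|z|^2$.

\begin{theorem}\label{thm1}
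Let $(M^n,J,g)$ be a compact Hermitian manifold of complex dimension $n\geq3$ whose Weyl tensor vanishes. Then some finite unbranched cover of $M$ is, after a conformal change of the lifted metric, a flat complex torus, an affine BSV torus, or an isosceles Hopf manifold. In the second case the twistor rank satisfies
\begin{equation}\label{eq:new}
0<r\leq\tfrac23n-1.
\end{equation}
\end{theorem}

Conversely, all three models have vanishing Weyl tensor. The theorem shows in particular that $\pi_1(M)$ is virtually $\mathbb Z$ or $\mathbb Z^{2n}$. For instance, no locally conformally flat metric on a connected sum of two or more copies of $S^1\times S^{2n-1}$, or on the product of a sphere and a closed hyperbolic manifold, is Hermitian when $n\geq3$. For $n=2$, the product of $\PP^1$ and a curve of genus at least two shows that the conclusion fails.

Inequality \eqref{eq:old} leaves room for ranks up to about $n-\sqrt{2n}$. The bound \eqref{eq:new} is much smaller, and the next result shows that it is close to optimal.

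\begin{theorem}\label{thm2}
For all integers $n$ and $r$ with $0<r\leq\frac35(n-1)$, there is an affine BSV torus of dimension $n$ and twistor rank $r$. Consequently, for $n\geq 3$, the largest twistor rank $\rho(n)$ in dimension $n$ satisfies
\[
\Big\lfloor\frac{3(n-1)}5\Big\rfloor\leq\rho(n)\leq\Big\lfloor\frac{2n}3\Big\rfloor-1.
\]
\end{theorem}

The two sides agree for $3\leq n\leq8$ and for $n=10,11,13,16$, so in these dimensions the set of twistor ranks is completely determined. We do not determine $\rho(n)$ in general; the first undecided pair is $(n,r)=(9,5)$.

Theorem~\ref{thm1} has the following consequences for special Hermitian metrics.

\begin{corollary}\label{cor}
Let $(M^n,J,g)$ be as in Theorem~\ref{thm1}.
\begin{enumerate}
\item If $g$ is balanced, or if its total scalar curvature is nonpositive, then $g$ is flat.
\item If $(M,J)$ admits a pluriclosed metric, then it is finitely covered by a complex torus.
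\end{enumerate}
\end{corollary}

The proof of Theorem~\ref{thm1} starts from the work of Schoen and Yau \cite{SY}, which presents $M$ as the quotient of a domain in $S^{2n}$ by a Kleinian group. When the limit set is one point, the metric is conformal to a flat one and we quote \cite{WYZ}. When it is two points, we use Bishop's extension theorem, as in \cite{BSV}, followed by a Chern class computation. The main step is to exclude larger limit sets. For this we adapt an idea of Gromov \cite{Gromov} and Dumitrescu \cite{Dumitrescu}: the differential invariants of a holomorphic geometric structure are meromorphic functions, so a shortage of such functions forces symmetry.

The rank bound comes from pulling back two disjoint Schubert varieties. This method goes back to Tango \cite{Tango}, and was developed for rational homogeneous varieties in \cite{HLL,MOS}. Since an abelian variety can contain disjoint subvarieties of small codimension, we combine it with an induction over abelian subvarieties.

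Section~\ref{sec:rank} proves \eqref{eq:new} and Theorem~\ref{thm2}. Section~\ref{sec:graph} sets up the uniformization and the twistor graph. Section~\ref{sec:classification} proves Theorem~\ref{thm1} and Corollary~\ref{cor}.

\section{Twistor ranks of affine BSV tori}\label{sec:rank}

Let $Z_m=SO(2m)/U(m)$ be the space of positively oriented orthogonal complex structures on $\R^{2m}$. Inner products are always extended complex bilinearly. Sending a complex structure to its $(0,1)$-space identifies $Z_m$ with one of the two isomorphic components of the variety of maximal isotropic subspaces of $\C^{2m}$.

We recall the construction in \cite[Section 2]{WYZ}. Let $V/\Lambda$ be a flat $2n$-torus, and let $V=H\oplus K$ be an orthogonal splitting such that $\Lambda\cap K$ spans $K$. Write $\dim_\R H=2r>0$ and $\dim_\R K=2m$. Suppose that an orthogonal complex structure $J_0$ on $H$ turns $B=V/(\Lambda+K)$ into an abelian variety, and that $f:B\to Z_m$ is holomorphic of generic rank $r$. Then $J_0\oplus f$ is an orthogonal complex structure on $V/\Lambda$, and the result is an affine BSV torus of twistor rank $r$. Every such pair $(B,f)$ occurs, since one may take $V/\Lambda$ to be a product. So we need to know which abelian varieties map generically finitely to $Z_m$.

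The following lemma belongs to the known theory of sums of subvarieties of abelian varieties; compare Debarre \cite{Debarre}. We include a proof. All tangent spaces of $B$ are identified by translation, and $T_A$ denotes the tangent space of an abelian subvariety $A$. Recall that $B$ has only countably many abelian subvarieties.

\begin{lemma}\label{lem:disjoint}
Let $X_1,X_2$ be disjoint irreducible closed subvarieties of an abelian variety $B$. Then there is an abelian subvariety $A\neq B$ such that the projection $p:B\to B/A$ satisfies
\[
\dim p(X_1)+\dim p(X_2)<\dim B/A.
\]
\end{lemma}

\begin{proof}
The irreducible variety $D=X_1-X_2$ does not contain $0$. Let $A$ be the identity component of its stabilizer. Then $p(D)$ is a proper subvariety of $B/A$ with finite stabilizer. Passing to $B/A$, it suffices to show that $\dim D=\dim X_1+\dim X_2$ whenever $D=X_1-X_2$ has finite stabilizer.

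Suppose that $\dim D$ is smaller. Choose a dense Zariski open set $O\subset X_1^{\rm reg}\times X_2^{\rm reg}$ on which the difference map is a submersion to $D^{\rm reg}$, and let $t$ be in the image of $O$. The fiber over $t$ has positive dimension. So there is a complete irreducible curve $C\subset X_1$ such that $(x,x-t)\in O$ for general $x\in C$. For such $x$,
\[
T_xC\subset T_xX_1\subset T_tD.
\]
These lines $T_xC$ span the tangent space of the abelian subvariety $A'\neq0$ generated by $C-C$, by generic smoothness of the surjective map $(C\times C)^N\to A'$ for large $N$. Hence $T_{A'}\subset T_tD$.

Thus an open subset of $D^{\rm reg}$ is covered by the countably many Zariski closed sets $\{t: T_{A'}\subset T_tD\}$ with $A'\neq0$. By Baire's theorem, one of them is all of $D^{\rm reg}$. Then $D+A'=D$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $B$ be an abelian variety of dimension $r>0$, and let $f:B\to Z_m$ be holomorphic of generic rank $r$. Then $r\leq2m-3$.
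\end{proposition}

\begin{proof}
Let $S=\{(x,v):v\in f(x)\}\subset B\times\C^{2m}$, and let $e:S\to\C^{2m}$ be the second projection. At $z=(x,v)$, the differential of $e$ induces a linear map
\[
\Phi_z:T_B\longrightarrow\C^{2m}/f(x),\qquad
\operatorname{rank}de_z=m+\operatorname{rank}\Phi_z.
\]
For each abelian subvariety $A\subset B$, put
\[
k(A)=\max_{z\in S}\operatorname{rank}(\Phi_z|_{T_A}).
\]
The image of $e$ lies in the null cone, so $k(B)\leq m-1$. It is therefore enough to prove
\begin{equation}\label{eq:induction}
r\leq2k(B)-1,
\end{equation}
which we do by induction on $r$. First note that
\begin{equation}\label{eq:sub}
\dim A\leq2k(A)\qquad\text{for every }A\neq B.
\end{equation}
This is trivial for $A=0$. Otherwise it follows from the induction hypothesis, applied to the restriction of $f$ to a coset of $A$ through a point where $df$ is injective.

Let $S^\circ\subset S$ be the set where all the maxima $k(A)$ are attained simultaneously. It is dense, being the complement of countably many proper subvarieties. Since $f$ is nonconstant and two distinct maximal isotropic subspaces are never orthogonal, there are points $z_i=(x_i,v_i)\in S^\circ$, $i=1,2$, with $\langle v_1,v_2\rangle\neq0$.

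The map $e$ has constant rank near $z_i$. Hence the closed set $\{x\in B:v_i\in f(x)\}$ is smooth at $x_i$, with tangent space $\ker\Phi_{z_i}$. Let $X_i$ be its irreducible component through $x_i$. No isotropic subspace contains both $v_1$ and $v_2$, so $X_1\cap X_2=\emptyset$.

Take $A$ and $p$ from Lemma~\ref{lem:disjoint}, and put $d=\dim B/A$. Then
\begin{align*}
\dim p(X_i)&\geq\dim\ker\Phi_{z_i}-\dim(T_A\cap\ker\Phi_{z_i})\\
&=\big(r-k(B)\big)-\big(\dim A-k(A)\big)=d-k(B)+k(A).
\end{align*}
The lemma now gives $d\leq2k(B)-2k(A)-1$. Adding \eqref{eq:sub} yields \eqref{eq:induction}.
\end{proof}

With $m=n-r$, Proposition~\ref{prop:upper} is exactly \eqref{eq:new}. We turn to existence. Taking direct sums embeds $Z_a\times Z_b$ in $Z_{a+b}$. The classical description of $Z_m$ by an odd-dimensional quadratic space allows one to lower the last index by one.

\begin{lemma}\label{lem:product}
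For $m\geq1$ there are injective holomorphic maps $\PP^1\times Z_m\to Z_{m+1}$ and $\PP^3\times Z_m\to Z_{m+2}$.
\end{lemma}

\begin{proof}
Let $Y_k$ be the variety of isotropic $k$-planes $U\subset\C^{2k+1}$. Then $Y_1\cong\PP^1$ and $Y_2\cong\PP^3$. The line bundle $U^\perp/U$ carries a nondegenerate quadratic form, and its unit vectors form an unbranched double cover of $Y_k$, which is necessarily trivial. Hence there are linear forms $\epsilon_U:U^\perp\to\C$, depending holomorphically on $U$, with kernel $U$ and $\epsilon_U(u)^2=\langle u,u\rangle$.

Regard $W\in Z_m$ as a subspace of the orthogonal sum $\C\oplus\C^{2m-1}$, and set
\[
U*W=\{(u,w)\in U^\perp\oplus\C^{2m-1}:(\epsilon_U(u),w)\in W\}\subset\C^{2k+1}\oplus\C^{2m-1}.
\]
This subspace is isotropic of dimension $k+m$. As $Y_k\times Z_m$ is connected, we obtain a holomorphic map to $Z_{k+m}$. Since $W$ is isotropic, it does not contain $(1,0)$, so $(U*W)\cap\C^{2k+1}=U$. Also, $W$ is the image of $U*W$ under $\epsilon_U\oplus{\rm id}$. Thus the map is injective.
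\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm2}.}]
Put $m=n-r$ and write $m-1=2a+b$ with $b\in\{0,1\}$. The hypothesis says that $2r\leq3(m-1)$, that is, $r\leq3a+b$. Starting from the point $Z_1$, Lemma~\ref{lem:product} gives an injective map $(\PP^3)^a\times(\PP^1)^b\to Z_m$. Let $E$ be an elliptic curve. Using a double cover $E\to\PP^1$ and the identification $\operatorname{Sym}^3\PP^1=\PP^3$, we get maps with finite fibers
\[
E^r\longrightarrow(\PP^1)^r\hookrightarrow(\PP^1)^{3a+b}\longrightarrow(\PP^3)^a\times(\PP^1)^b\longrightarrow Z_m.
\]
The composite has generic rank $r$ and defines the required torus. The upper bound for $\rho(n)$ is Proposition~\ref{prop:upper}.
\end{proof}

\section{Uniformization and the twistor graph}\label{sec:graph}

From now on, $(M^n,J,g)$ is as in Theorem~\ref{thm1}. Let $\omega$ be the fundamental form and $s$ the Riemannian scalar curvature, and define the Lee form $\theta$ by $d\omega^{n-1}=\theta\wedge\omega^{n-1}$. Since the Weyl tensor vanishes, Gauduchon's formula (\cite{Gauduchon}; see also \cite[Section 2]{FuZhou}) reads
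\begin{equation}\label{eq:scalar}
\frac{2n-2}{2n-1}\,s=|\theta|^2+2\delta\theta.
\end{equation}
The Gauduchon metric in the conformal class of $g$ has $\delta\theta=0$, hence $s\geq0$.

We use the following theorem of Schoen and Yau \cite[Sections 2--4]{SY}; for the injectivity statement in full generality, see also \cite{CL,LUY}. {\em If a compact locally conformally flat manifold of real dimension $N\geq3$ has nonnegative scalar curvature, then its developing map into $S^N$ is injective, and the complement of the image has Hausdorff dimension at most $(N-2)/2$.} Therefore, conformally,
\[
M=\Omega/\Gamma,\qquad \Omega=S^{2n}\setminus L,\qquad\dim_{\mathcal H}L\leq n-1.
\]
Here $\Omega$ is simply connected, and $\Gamma\cong\pi_1(M)$ is a discrete group of orientation-preserving M\"obius transformations acting freely on $\Omega$. The dense set $\Omega$ lies in the domain of discontinuity of $\Gamma$, and it is closed there because $\Omega/\Gamma$ is compact. So $L$ is the limit set of $\Gamma$. We also write $J$ for the lifted complex structure on $\Omega$.

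Next we recall the twistor correspondence; see \cite{BSV}. View $S^{2n}$ as the set of null lines in $\VV=\R^{2n+1,1}$, so that
\[
\Gamma\subset SO_0(\VV)\subset G:=SO(\VV_\C),\qquad \g:=\operatorname{Lie}G=\Lambda^2\VV_\C.
\]
Since $T_xS^{2n}=\operatorname{Hom}(x,x^\perp/x)$, the space $T^{0,1}_x\Omega$ determines a maximal isotropic subspace $\sigma(x)\subset\VV_\C$ containing $x$. This defines a $\Gamma$-equivariant map $\sigma:\Omega\to Z\cong Z_{n+1}$, where $Z$ is one family of such subspaces. Each member of $Z$ contains exactly one real null line, and $\sigma$ is a section of the resulting fibration $\varpi:Z\to S^{2n}$. We call $X=\sigma(\Omega)$ the {\em twistor graph}.

A Euclidean chart $V=\R^{2n}$ of $S^{2n}$ corresponds to a splitting $\VV=\R e_0\oplus V\oplus\R e_\infty$, where $e_0,e_\infty$ are null, orthogonal to $V$, and $\langle e_0,e_\infty\rangle=-1$. In such a chart we have the twistor map $\tau(x)=T^{0,1}_x\Omega\in Z_n$, and
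\begin{equation}\label{eq:sigma}
\sigma(x)=\C\big(e_0+x+\tfrac12|x|^2e_\infty\big)\oplus\{v+\langle v,x\rangle e_\infty:v\in\tau(x)\}.
\end{equation}
For $(0,1)$ vector fields $u,v,w$, the expression $\langle D_uv,w\rangle$ is symmetric in $u,v$ by integrability, and skew in $v,w$. So it vanishes, which means that $\tau$ is holomorphic. Differentiating \eqref{eq:sigma} along $u$ shows in turn that $\sigma$ is holomorphic. Thus $X$ is a closed complex submanifold of $\varpi^{-1}(\Omega)$, biholomorphic to $(\Omega,J)$.

The second half of the next lemma is LeBrun's argument \cite{LeBrun}.

\begin{lemma}\label{lem:nocompact}
We have $\pi_2(\Omega)=0$. Every holomorphic map from a compact complex manifold to $\Omega$ is constant. In particular, $L\neq\emptyset$.
\end{lemma}

\begin{proof}
Extend a smooth map $S^2\to\Omega$ to a smooth map $F$ from the $3$-ball to $S^{2n}$. Choose a Euclidean chart containing $L$ and the image of $F$. The set of differences $\ell-F(y)$, $\ell\in L$, has Hausdorff dimension at most $(n-1)+3$, which is less than $2n$ because $n\geq3$. So arbitrarily small translates of $F$ miss $L$, and $\pi_2(\Omega)=0$.

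By the Hurewicz theorem, $H^2(\Omega,\R)=0$. A K\"ahler form on $Z$ therefore pulls back by $\sigma$ to an exact K\"ahler form on $\Omega$. By Stokes' theorem, $\Omega$ has no compact analytic subset of positive dimension.
\end{proof}

A M\"obius transformation in $SO_0(\VV)$ is {\em loxodromic} if in some Euclidean chart it has the form $\gamma=\lambda A$, with $0<\lambda<1$ and $A\in SO(V)$. Its fixed points are $0=[e_0]$ and $\infty=[e_\infty]$.

\begin{lemma}\label{lem:lox}
An algebraic subgroup of $G$ containing $\gamma=\lambda A$ contains all dilations $x\mapsto tx$, $t>0$. Hence its Lie algebra contains $e_0\wedge e_\infty$.
\end{lemma}

\begin{proof}
Let $T\subset SO(V)$ be a maximal torus containing $A$. Then $\gamma$ lies in the algebraic torus $\C^*\times T_\C\subset G$, whose first factor complexifies the dilations. The Zariski closure of $\langle\gamma\rangle$ is the common kernel of the characters that are trivial on $\gamma$. If $\lambda^p\chi(A)=1$ for a character $\chi$ of $T_\C$, then $p=0$ because $|\chi(A)|=1$. So all these characters are trivial on $\C^*$.
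\end{proof}

\section{Classification and geometric consequences}\label{sec:classification}

We first treat the case of two limit points.

\begin{proposition}\label{prop:hopf}
Let $J$ be an orthogonal complex structure on $\Omega=V\setminus\{0\}$, where $V=\R^{2n}$ and $n\geq3$. Suppose that $J$ is invariant under $\gamma=\lambda A$, with $0<\lambda<1$ and $A\in SO(V)$. Then either $J$ or its image under the inversion $\iota(x)=x/|x|^2$ is constant.
\end{proposition}

\begin{proof}
{\em Step 1: $J$ is invariant under dilations.}
Let $\alpha$ be an $SO(V)$-invariant K\"ahler form on $Z_n$. The closed semipositive form $\tau^*\alpha$ descends to $\Omega/\langle\gamma\rangle\cong S^1\times S^{2n-1}$, where it is exact. Hence $(\tau^*\alpha)^n=0$, and $d\tau$ has real rank at most $2n-2$ everywhere. Invariance under $\gamma$ also gives $|d\tau_x|\leq C/|x|$.

By \eqref{eq:sigma}, $\sigma(x)$ is a smooth function of $(x,\tau(x))\in V\times Z_n$. So for $0<|x|\leq1$ the volume density of $\sigma$ is at most $C'|x|^{2-2n}$, which is integrable. The same estimate for $\iota_*J$ controls the region $|x|\geq1$. Thus $X$ has finite volume.

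Now $X$ is a pure-dimensional analytic subset of the complement of the analytic set $\varpi^{-1}\{0,\infty\}\subset Z$. Bishop's theorem \cite{Bishop} says that such a set has analytic closure if its volume is finite. By Chow's theorem, $\overline X$ is algebraic. Its stabilizer in $G$ is an algebraic group containing $\gamma$, so Lemma~\ref{lem:lox} gives $J_{tx}=J_x$ for all $t>0$.

{\em Step 2: the quotient by $\C^*$.}
By Step 1, the radial vector field $\xi(x)=x$ is real holomorphic and $d\tau(\xi)=0$. Since $\tau$ is holomorphic, $d\tau(J\xi)=0$ as well. So $J$ is constant along the integral curves of $J\xi$, which are therefore the circles $e^{tJ_x}x$. We obtain a free and proper holomorphic action of $\C^*$,
\[
(a+ib)\cdot x=ax+bJ_xx,
\]
whose orbits are the punctured planes $P_x\setminus\{0\}$, where $P_x=\operatorname{span}_\R(x,J_xx)$. The quotient $Y$ is a compact complex manifold of dimension $n-1$, and $S^{2n-1}\to Y$ is a principal circle bundle. By the Gysin sequence, $H^*(Y,\mathbb Z)=\mathbb Z[h]/(h^n)$, where $h$ is the Euler class up to sign.

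Define subspaces of $V_\C$ by
\[
U_x=\tau(x)\cap x^\perp=\tau(x)\cap P_x^\perp,\qquad W^\pm_x=U_x\oplus\C(x\pm iJ_xx).
\]
They are constant along orbits, so they define bundles on $Y$. The bundle $W^+=\tau$ is holomorphic. The functional $\langle\,\cdot\,,x\rangle$ is holomorphic on $W^+$, because $\bar\partial x$ takes values in the isotropic space $W^+_x$. So its kernel $U$ is holomorphic. Then $W^-$ is holomorphic too, since $W^\pm/U$ are the two isotropic lines in $U^\perp/U$.

We have $U_x\oplus\overline{U_x}=(P_x^\perp)_\C$, so the classifying map of $U$ is injective on $Y$. Hence $\det U^\vee$ is ample, and we may choose the sign so that $h$ is ample. Then $\int_Yh^{n-1}=1$. The line bundles $W^\pm/U$ are associated with the circle bundle by the characters of weight $\pm1$. Let $W$ be the one of $W^\pm$ for which $c_1(W/U)=h$. Then $c(W^\vee)=(1-h)\,c(U^\vee)$, and so
\begin{equation}\label{eq:chern}
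\int_Yc_{n-1}(U^\vee)=1+\sum_{i=1}^{n-1}\int_Yc_i(W^\vee)\,h^{n-1-i}.
\end{equation}
Every term of the sum is nonnegative, because $W^\vee$ is globally generated.

{\em Step 3: $W$ is constant.}
Fix $a\in V\setminus\{0\}$. The holomorphic section $\langle a,\cdot\,\rangle$ of $U^\vee$ vanishes at $[x]$ exactly when $a\in P_x$, that is, only at $[a]$. For a local section $v$ of $U$ we have $\langle a,v(x)\rangle=\langle a-x,v(x)\rangle$. The derivative of our section at $x=a$ is therefore $w\mapsto-\langle w,\cdot\,\rangle$, which maps $P_a^\perp$ isomorphically onto $U_a^\vee$. So the zero is transverse, and the left side of \eqref{eq:chern} equals $1$.

It follows that $\int_Yc_1(W^\vee)h^{n-2}=0$. The class $c_1(W^\vee)$ is represented by the pullback of a K\"ahler form under the classifying map of $W$, so this map is constant. If $W=W^+$, then $J$ is constant. Suppose that $W=W^-$. The differential $d\iota_x$ is a multiple of the reflection in $x^\perp$, which carries $W^+_x$ to $W^-_x$. So in this case $\iota_*J$ is constant.
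\end{proof}

Now suppose that $L$ has more than two points, that is, $\Gamma$ is {\em nonelementary}. We shall use some standard facts about nonelementary discrete M\"obius groups (see, e.g., \cite{Ratcliffe}). Such a group fixes no point of the sphere and contains a nonabelian free group. Its finite-index subgroups and its infinite normal subgroups have the same limit set $L$. Finally, the pairs of fixed points of its loxodromic elements are dense in $L\times L$.

\begin{lemma}\label{lem:moishezon}
If $\Gamma$ is nonelementary, then $M$ is not Moishezon.
\end{lemma}

\begin{proof}
Suppose that $M$ is Moishezon. It contains no rational curve, by Lemma~\ref{lem:nocompact}. A Moishezon manifold without rational curves is projective, by work of Shokurov and of Birkar--Cascini--Hacon--McKernan \cite{BCHM}; see \cite[Corollary 1.3]{VP}. So $M$ has a K\"ahler form $\eta$. By Selberg's lemma, we may pass to a finite cover and assume that $\Gamma$ is torsion-free.

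Let $N=\mathbb H^{2n+1}/\Gamma$ be the associated real hyperbolic manifold. Since $\Gamma$ fixes no point at infinity, there is a harmonic map $u:(M,\eta)\to N$ inducing the identity on $\Gamma$ \cite{Corlette,Labourie}. By Sampson's theorem \cite{Sampson}, a harmonic map from a compact K\"ahler manifold to a real hyperbolic manifold has real rank at most two. Hence $u^*$ vanishes on $H^4(N,\R)$.

On the other hand, $N$ is aspherical and $\pi_2(M)=0$, so $u^*$ is an isomorphism on $H^2$. Writing $[\eta]=u^*c$, we get $[\eta]^2=u^*(c^2)=0$, which is impossible.
\end{proof}

Let $\h\subset\g$ be the complex Lie subalgebra of elements whose vector fields on $Z$ are tangent to $X$. Let $\mathbf H\subset G$ be the corresponding connected Lie subgroup, which need not be closed.

\begin{lemma}\label{lem:symmetry}
If $M$ is not Moishezon, then $\Gamma$ has an infinite normal subgroup $\Gamma_0$ such that $\Gamma_0\cap\mathbf H$ has finite index in $\Gamma_0$.
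\end{lemma}

\begin{proof}
We identify $\Omega$ with $X$. Each $\xi\in\g$ induces a holomorphic section of the normal bundle of $X$. Let $\h_k(x)\subset\g$ be the space of those $\xi$ for which this section has zero $k$-jet at $x$. These spaces decrease with $k$, and their intersection is $\h$ because $X$ is connected. Fix $k\geq1$ such that $\h_k(x)=\h$ at one point. This equality then holds outside a proper $\Gamma$-invariant analytic subset of $X$.

Let $\mathcal J$ be the algebraic $G$-variety of $k$-jets of $n$-dimensional complex submanifolds of $Z$. Taking the jets of $X$ defines a $\Gamma$-equivariant holomorphic map $j:X\to\mathcal J$. We claim that
\begin{equation}\label{eq:prolong}
\xi\cdot j(x)\in dj(T_xX)\quad\Longleftrightarrow\quad\xi\in\h_k(x).
\end{equation}
Indeed, choose coordinates $(z,w)$ with $X=\{w=0\}$, and write $\xi=a\,\partial_z+b\,\partial_w$. In the induced coordinates $(z,w_\nu)_{|\nu|\leq k}$ on $\mathcal J$, the image $j(X)$ is given by the vanishing of all $w_\nu$. Along it, the $w_\nu$-component of $\xi$ is $\partial_z^\nu b(z,0)$. This proves \eqref{eq:prolong}.

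Let $N$ be the Zariski closure of $G\cdot j(X)$ in $\mathcal J$. It is irreducible, since $G\times X$ is a connected complex manifold. By Rosenlicht's theorem \cite{Rosenlicht}, there are a dense $G$-invariant Zariski open set $N^\circ\subset N$ and a morphism $q:N^\circ\to R$ whose fibers are the $G$-orbits. After shrinking, we may assume that $q$ is a submersion of smooth varieties and that $R$ is affine. By invariance, $j(X)$ meets $N^\circ$. The components of $q\circ j$ are thus $\Gamma$-invariant meromorphic functions on $X$, and they define a meromorphic map $\phi:M\dashrightarrow\PP^l$.

Let $M^\circ\subset M$ be the dense Zariski open set over which $j(x)\in N^\circ$ and $\h_k(x)=\h$. By \eqref{eq:prolong},
\begin{equation}\label{eq:kernel}
\ker d(q\circ j)_x=\h\cdot x\qquad\text{for all }x\in X\text{ over }M^\circ.
\end{equation}

Resolve $\phi$ by a sequence of blowups $M'\to M$, and shrink $M^\circ$ so that it may be regarded as a subset of $M'$. Let $M'\to R'\to\PP^l$ be the Stein factorization. There is a smooth dense Zariski open set $R''\subset R'$ over which the first map is a submersion and on which the second is an immersion. Let $M''\subset M'$ be its preimage, and choose a fiber $F$ of $M''\to R''$ that meets $M^\circ$. Then $F$ is a compact connected complex manifold, and $\dim F>0$ because $M$ is not Moishezon.

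Let $\Gamma_0$ be the image of $\pi_1(F)$ in $\pi_1(M')=\Gamma$. It is normal, because $M''\to R''$ is a fiber bundle and $\pi_1(M'')\to\pi_1(M')$ is onto. It is infinite, since otherwise a finite cover of $F$ would map nonconstantly to $\Omega$, contrary to Lemma~\ref{lem:nocompact}.

The set $F^\circ=F\cap M^\circ$ is Zariski open in $F$, so it is connected and $\pi_1(F^\circ)\to\pi_1(F)$ is onto. Hence $\Gamma_0$ preserves a component $\widetilde F$ of the preimage of $F^\circ$ in $X$. By \eqref{eq:prolong} and \eqref{eq:kernel}, the vector fields of $\h$ are tangent to $j(\widetilde F)$ and span its tangent spaces. So $j(\widetilde F)$ lies in a single $\mathbf H$-orbit.

Fix $x\in\widetilde F$, and let $I\subset G$ be the stabilizer of $j(x)$. We have just shown that $\Gamma_0\subset\mathbf H I$. The group $I$ is algebraic, so it has finitely many components. By \eqref{eq:prolong} its Lie algebra lies in $\h_k(x)=\h$, so its identity component lies in $\mathbf H$. Therefore $\Gamma_0$ is contained in finitely many right cosets of $\mathbf H$.
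\end{proof}

\begin{proposition}\label{prop:elementary}
The limit set $L$ has at most two points.
\end{proposition}

\begin{proof}
Suppose not. By Lemmas~\ref{lem:moishezon} and~\ref{lem:symmetry}, the group $\Gamma_1=\Gamma_0\cap\mathbf H$ has limit set $L$. So does its commutator subgroup $\Gamma_2$, which is infinite and normal in $\Gamma_1$. By Chevalley's theorem, the derived algebra of any complex linear Lie algebra is algebraic \cite[Corollary 7.9]{Borel}. Thus $[\mathbf H,\mathbf H]$ is an algebraic subgroup of $G$ containing $\Gamma_2$.

By Lemma~\ref{lem:lox}, $a\wedge b\in\h$ whenever $[a]$ and $[b]$ are the fixed points of a loxodromic element of $\Gamma_2$. By density, the same holds for all $[a],[b]\in L$. Hence
\[
\mathfrak{so}(\VV_1)=\Lambda^2\VV_1\subset\h,
\]
where $\VV_1\subset\VV$ is the span of the null lines in $L$. This is a Lorentzian subspace, of dimension $d+1$ with $d\geq2$. If $\VV_1=\VV$, then $\h=\g$ and $X$ is open in $Z$. This is impossible since $\dim Z=n(n+1)/2>n$. So $2\leq d\leq2n$.

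Fix a unit timelike vector $t\in\VV_1$, and let $SO(d)$ be the rotation group of $t^\perp\cap\VV_1$. It preserves the open set $S^{2n}\setminus\PP(\VV_1)\subset\Omega$. It also preserves $J$ there, because it is connected and its vector fields are tangent to $X$. This open set contains the sphere
\[
\Sigma=\{[t+v]:v\in\VV_1^\perp,\ |v|=1\}\cong S^{2n-d},
\]
which $SO(d)$ fixes pointwise. For $x\in\Sigma$ we have $T_x\Omega=\R^d\oplus T_x\Sigma$, with the standard action on the first summand and the trivial action on the second. The endomorphism $J_x$ commutes with this action.

If $d=2n$, this is impossible, since no complex structure on $\R^{2n}$ commutes with $SO(2n)$. If $d<2n$, then $J_x$ preserves the fixed subspace $T_x\Sigma$. So $\Sigma$ is a compact complex submanifold of $\Omega$ of positive dimension, contrary to Lemma~\ref{lem:nocompact}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm1}.}]
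By Lemma~\ref{lem:nocompact} and Proposition~\ref{prop:elementary}, $L$ has one or two points.

If $L=\{\infty\}$, then $\Gamma$ acts freely on $V=\R^{2n}$ by similarities. A similarity without fixed points is an isometry, so $g$ is conformal to a flat metric on $M$. By \cite[Theorem 1]{WYZ}, a finite cover is a flat complex torus or an affine BSV torus. In the latter case, Proposition~\ref{prop:upper} gives \eqref{eq:new}.

If $L=\{0,\infty\}$, then a subgroup of index at most two in $\Gamma$ lies in $\R_{>0}\times SO(V)$. Being infinite and discrete, it contains an element $\gamma=\lambda A$ with $0<\lambda<1$. The manifold $\Omega/\langle\gamma\rangle$ is compact, so it is a finite cover of $M$. By Proposition~\ref{prop:hopf} we may assume that $J$ is constant, after applying $\iota$ and replacing $\gamma$ by $\iota\gamma^{-1}\iota=\lambda A^{-1}$ if necessary. Then $A$ commutes with $J$, so $A\in U(n)$, and the cover is conformal to an isosceles Hopf manifold.
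\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor}.}]
The hypotheses lift to finite covers, so we may assume that $M$ is conformal to one of the three models. We first recall the well-known reason why an isosceles Hopf manifold with $n\geq3$ has neither balanced nor pluriclosed metrics. Put $\varphi=\log|z|^2$. The forms $d\varphi$ and $d^c\varphi$ descend to the quotient, so $\beta=dd^c\varphi$ is exact, semipositive, and of rank $n-1$. Pairing $\beta$ with the $(n-1)$st power of a Hermitian form excludes balanced metrics. Pairing
\[
\beta^{n-1}=-dd^c\big(d\varphi\wedge d^c\varphi\wedge\beta^{n-3}\big)
\]
with a Hermitian form excludes pluriclosed metrics.

For (1), integrating \eqref{eq:scalar} shows that the total scalar curvature is nonpositive exactly when $g$ is balanced. In that case $M$ is not a Hopf manifold, so $\omega=e^u\omega_0$ with $\omega_0$ flat. By \eqref{eq:scalar}, $\omega_0$ is balanced as well. Hence $du\wedge\omega_0^{n-1}=0$, so $u$ is constant and $g$ is flat.

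For (2), affine BSV tori admit no pluriclosed metric by \cite[Theorem 2]{WYZ}. Only complex tori remain.
\end{proof}

\end{document}
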